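\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Multiplicity and Loewy length of licci ideals]{On the multiplicity and the Loewy length of licci ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that zero-dimensional licci ideals of height $g$ satisfy Lech's inequality with the optimal constant $g$ in place of $g!$. We also prove the sharp lower bound $2^{g-1}+1$ for the multiplicity of an equicharacteristic licci ring of embedding codimension $g$, and we remove the grading from the Huneke--Ulrich obstruction to being licci.
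\end{abstract}
\maketitle

\section{Introduction}

Two proper ideals $I$ and $J$ of a Gorenstein ring are {\it linked} if each is the annihilator of the other modulo a complete intersection $\fa$, that is,
\[
\fa:I=J \qquad\text{and}\qquad \fa:J=I .
\]
An ideal is {\it licci} if finitely many links lead from it to a complete intersection. Licci ideals inherit many homological properties of complete intersections, and one would like to know how far they resemble them numerically. In this paper we study this question for the multiplicity and the Loewy length of arbitrary licci ideals, without assuming a grading.

The basic numerical restriction is due to Huneke and Ulrich \cite{HU87}. If $I$ is a homogeneous licci ideal of height $g$ and initial degree $\delta$ in a polynomial ring, then the largest shift at the end of its minimal resolution exceeds $(g-1)\delta$. More precise information is available for zero-dimensional monomial ideals \cite{HU07} and for ideals generated by quadrics \cite{MMM}. For an $\m$-primary licci ideal of a regular local ring $(R,\m)$, Huneke, Polini, and Ulrich conjecture in \cite[Conjecture 1.3]{HPU1} that
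\begin{equation}\label{conj}
\m^{d(I)}\not\subset I ,
\end{equation}
where $d(I)=\mu(I)-g$ is the deviation and $\mu$ denotes the minimal number of generators. In \cite{HPU2} they prove this for monomial ideals and for ideals containing $\m^3$. In the second case they pass to a homogeneous ideal in order to apply \cite{HU87}, and they rely on the classification of algebras of length at most six. Our aim is to obtain restrictions that hold for all licci ideals.

We write $e$ for multiplicity and $\lambda$ for length. Let $I$ be an $\m$-primary ideal of a Gorenstein local ring $(R,\m)$ of dimension $g$. If $I$ is a complete intersection, then $e(I)=\lambda(R/I)$. In general one has Lech's inequality \cite{Lech}
\[
e(I)\le g!\,e(R)\,\lambda(R/I),
\]
whose constant cannot be improved when $R$ is regular. Our main result says that if $I$ is licci, then
\[
e(I)+\mu(I)-1\ \le\ g\,\lambda(R/I)
\]
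(Theorem~\ref{Tlech}). The constant $g$ is optimal, and it is in fact the asymptotic Lech constant of every linkage class (Theorem~\ref{Tclass} and Example~\ref{Esharp}). For two-dimensional regular rings, where all $\m$-primary ideals are licci, the inequality follows from the classical Hoskin--Deligne formula.

Now let $I$ be a licci ideal of height $g$, not necessarily $\m$-primary, in a regular local ring containing a field. If $I\subset\m^2$, we show that
\[
e(R/I)\ \ge\ 2^{g-1}+1
\]
(Theorem~\ref{Tsquare}). This is sharp for every $g$. It should be compared with the bounds $2^g$ for complete intersections and $g+1$ for arbitrary Cohen--Macaulay ideals.

Finally, we prove that an $\m$-primary licci ideal $I\subset\m^{\delta}$ of a regular local ring satisfies
\[
\m^{(g-1)(\delta-1)}\not\subset I
\]
(Theorem~\ref{Tloewy}). This is the inequality of \cite{HU87} without the grading, and it gives (\ref{conj}) in a new range (Corollary~\ref{Cconj}). We do not settle (\ref{conj}) in general.

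All three results come from generic tight double links. Tight double linkage goes back to Kustin and Miller \cite{KM}, and generic links were developed in \cite{HU87}. Ulrich bounded the number of links needed to reach a complete intersection in terms of the multiplicity \cite{U89}. Chan, Liu, and Ulrich expressed the colength of a licci ideal as an alternating sum of multiplicities \cite{CLU}. The new point here is that a generic tight double link lowers the colength by a difference of two {\it mixed} multiplicities (Proposition~\ref{Pgeneric}), so that Teissier's inequalities can be applied.

\section{Generic tight double links}

Fix an integer $g\ge2$. We call an ideal of a Gorenstein local ring {\it admissible} if it is Cohen--Macaulay of height $g$ or is the unit ideal. If $I$ is admissible and $\fa\subset I$ is a complete intersection of height $g$, then by \cite{PS} the ideal $J=\fa:I$ is admissible, $I=\fa:J$, and $J/\fa\cong\Ext^g_R(R/I,R)$. In particular, the type $r(I)$ of $R/I$ equals $\mu(J/\fa)$. For the unit ideal we set $e=r=0$ and $\mu=1$.

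An admissible ideal $I'$ is a {\it tight double link} of an admissible ideal $I$ if $I/\fb\cong I'/\fb$ for some complete intersection $\fb\subset I\cap I'$ of height $g-1$. Equivalently,
\begin{equation}\label{tight}
I'=(\fb,\alpha'):J \qquad\text{with}\qquad J=(\fb,\alpha):I,
\end{equation}
where $\alpha\in I$ and $\alpha'\in J$ are nonunits that are regular on $B=R/\fb$. Indeed, (\ref{tight}) says that $IB=\alpha\,(JB)^{-1}$ and $I'B=\alpha'\,(JB)^{-1}$. Conversely, one takes a $B$-regular element $\alpha\in\m I$ and lets $\alpha'$ be its image under the isomorphism.

Let $R=\widetilde R/(\underline t)$, where $\widetilde R$ is a Gorenstein local ring and $\underline t$ is a regular sequence. An admissible ideal $\widetilde I\subset\widetilde R$ is a {\it lifting} of an admissible ideal $I\subset R$ if $\widetilde IR=I$. The following facts are well known; see \cite{HU87}.

\begin{lemma}\label{Lchain}
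\begin{enumerate}
\item[(a)] Evenly linked admissible ideals are joined by a chain of tight double links. A licci ideal of height $g$ is joined to the unit ideal by such a chain.
\item[(b)] Let $\widetilde I$ be a lifting of $I$, and let $\widetilde\fa\subset\widetilde I$ be generated by $g$ elements whose images generate a complete intersection $\fa$ of height $g$. Then $\widetilde\fa:\widetilde I$ is a lifting of $\fa:I$. In particular, every chain of tight double links starting at $I$ lifts to one starting at $\widetilde I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a_1,\dots,a_g$ and $a_1',\dots,a_g'$ be regular sequences in an ideal $J$. By prime avoidance there are $u_1,\dots,u_g\in J$ such that $u_1,\dots,u_i,a_{i+1},\dots,a_g$ and $u_1,\dots,u_i,a'_{i+1},\dots,a'_g$ are regular sequences for all $i$. Thus any double link can be carried out by changing one element at a time. A complete intersection $(\fb,\alpha)$ is linked to itself by $(\fb,\alpha^2)$, and it is a tight double link of the unit ideal. This gives the second assertion.

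(b) The sequence $\underline t$ is regular on the Gorenstein ring $\widetilde R/\widetilde\fa$, over which $\widetilde R/\widetilde I$ is zero or maximal Cohen--Macaulay. Therefore the formation of $\Hom(\widetilde R/\widetilde I,\widetilde R/\widetilde\fa)$ commutes with reduction modulo $\underline t$.
\end{proof}

If $Z$ is a finite set of variables, we write $R(Z)=R[Z]_{\m R[Z]}$. Extension to $R(Z)$ does not affect lengths, multiplicities, or numbers of generators.

For $\m$-primary ideals $I$ and $K$ of a local ring of dimension $g$, let $e(I^{[g-i]},K^{[i]})$ be their mixed multiplicities \cite[Chapter 17]{SH}. They are positive integers that can only decrease when $I$ or $K$ is enlarged, and they range from $e(I)$ for $i=0$ to $e(K)$ for $i=g$. We need two further properties. First, they form a log-convex sequence, by the inequalities of Teissier \cite{T} and of Rees and Sharp \cite{RSh}. Second, $e(I^{[g-i]},K^{[i]})$ is the multiplicity of the ideal generated by $g-i$ generic elements of $I$ and $i$ generic elements of $K$ \cite{RSa}.

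\begin{setting}\label{S1}
Let $(R,\m,k)$ be a Gorenstein local ring of dimension $g$, and let $I=(f_1,\dots,f_n)$ be an $\m$-primary ideal. Let $F$ be a free module with basis $\varepsilon_1,\dots,\varepsilon_n$, and define $f\in F^*$ by $f(\varepsilon_j)=f_j$. Choose cocycles $h_1,\dots,h_m\in\bigwedge^gF^*$ that generate the $g^{\rm th}$ cohomology of the Koszul complex $(\bigwedge^{\bullet}F^*,f\wedge-)$. We regard them as alternating forms on $F$. Let $K$ be the ideal generated by $I$ and all values of $h_1,\dots,h_m$, and set
\[
e_i=e(I^{[g-i]},K^{[i]}).
\]
If $K=R$, we put $e_0=e(I)$ and $e_i=0$ for $i\ge1$.

Let $R'=R(X,Y)$, where $X=(X_{ij})$ is a $g\times n$ matrix of variables and $Y=Y_0,\dots,Y_m$. Set $a_i=\sum_jX_{ij}\varepsilon_j$ and
\[
\fb=(f(a_1),\dots,f(a_{g-1})),\qquad \alpha=f(a_g),\qquad
\alpha'=Y_0\,\alpha+\sum_{l=1}^mY_l\,h_l(a_1,\dots,a_g).
\]
Finally, let
\[
B=R'/\fb,\qquad J=(\fb,\alpha):IR',\qquad I'=(\fb,\alpha'):J .
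\]
\end{setting}

The $g^{\rm th}$ Koszul cohomology is naturally isomorphic to $\Ext^g_R(R/I,R)$; see \cite[Section 1.6]{BH}. Hence, whenever $\fa=(f(u_1),\dots,f(u_g))$ is a complete intersection of height $g$,
\begin{equation}\label{link}
\fa:I=\fa+\big(h_l(u_1,\dots,u_g)\mid 1\le l\le m\big).
\end{equation}
It follows that $\alpha'$ is a generic element of $JB$. So it is regular on $B$, although it may be a unit.

\begin{proposition}\label{Pgeneric}
In Setting~\ref{S1} the following hold.
\begin{enumerate}
\item[(a)] $IB\cong I'B$, and both $I'$ and $J$ are contained in $KR'$.
\item[(b)] $\lambda(B/\alpha B)=e_0$ and $\lambda(B/\alpha'B)=e_1$. Moreover,
\[
\lambda(R/I)-\lambda(R'/I')=e_0-e_1 .
\]
\item[(c)] Suppose that $I$ is joined to an ideal $L$ by $N\ge1$ tight double links. Then $I'$ is joined by at most $N-1$ tight double links to an ideal $L'\subset R'$ with $\lambda(R'/L')\le\lambda(R/L)$.
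\end{enumerate}
\end{proposition}

\begin{proof}
(a) As in (\ref{tight}) we have $I'B=(\alpha'/\alpha)IB$, and $J\subset KR'$ by (\ref{link}). For $u\in F$, evaluating $f\wedge h_l=0$ on $a_1,\dots,a_g,u$ gives
\[
f(u)\,h_l(a_1,\dots,a_g)=\alpha\, h_l(a_1,\dots,a_{g-1},u)\qquad\text{in } B.
\]
Thus $(\alpha'/\alpha)f(u)\in KB$, which shows that $I'\subset KR'$.

(b) Since $\fb$ and $\alpha$ are formed from generic elements of $I$, we have $\lambda(B/\alpha B)=e_0$ and $e(KB)=e_1$. The equation $\alpha I'B=\alpha'IB$ gives
\[
\lambda(R/I)-\lambda(R'/I')=\lambda(B/\alpha B)-\lambda(B/\alpha'B).
\]
So it suffices to prove that $KB$ is integral over $\alpha'B$. This is not automatic, because $\alpha'$ involves the same variables as $\fb$.

Let $\p$ be a minimal prime of $B$, and let $V$ be the localization of the normalization of $B/\p$ at a maximal ideal. We need to show that $\alpha'V=KV$. Let $A$ be the image of $R$ in $V$, let $W$ be the intersection of $V$ with the quotient field of $A$, and let $\kappa$ be the residue field of $W$. Then $W$ is a valuation ring dominating $A$. It is not a field, since $0\ne\alpha\in IV$. The dimension inequality \cite[Section 6.6]{SH} therefore gives
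\[
\operatorname{trdeg}_k\kappa\le \dim A-1\le g-1 .
\]

We may assume that $IW=f_1W$. Set $v_j=\varepsilon_j-(f_j/f_1)\varepsilon_1$ for $j\ge2$, so that $\varepsilon_1,v_2,\dots,v_n$ is a basis of $F\otimes W$. For $i<g$ the element $f(a_i)$ vanishes in $V$, hence
\[
X_{i1}=-\sum_{j\ge2}(f_j/f_1)X_{ij}\qquad\text{and}\qquad a_i=\sum_{j\ge2}X_{ij}v_j .
\]
Let $Z$ be the set of all variables in $X,Y$ other than $X_{11},\dots,X_{g-1,1}$. Inside the residue field of $V$, the field generated by $\kappa$ and $Z$ contains $k(X,Y)$, which has transcendence degree $|Z|+g-1$ over $k$. It follows that $Z$ is algebraically independent over $\kappa$. Consequently, any element of $W[Z]$ generates the same ideal of $V$ as its coefficients.

We apply this to $\alpha'$. As a polynomial in $Z$, its coefficients are the elements
\[
f_j\qquad\text{and}\qquad h_l(v_{j_1},\dots,v_{j_{g-1}},\varepsilon_j).
\]
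The products $v_{j_1}\wedge\dots\wedge v_{j_{g-1}}\wedge\varepsilon_j$ generate $\bigwedge^g(F\otimes W)$, so these coefficients generate $KW$. Thus $\alpha'V=KV$.

(c) Write the first tight double link $I_1$ of the chain in the form (\ref{tight}). By (\ref{link}), its data arise from Setting~\ref{S1} by substituting suitable elements $x,y$ of $R$ for the variables $X,Y$. Let
\[
\widetilde R=R[X,Y]_{(\m,\,X-x,\,Y-y)}\qquad\text{and}\qquad \underline t=X-x,\ Y-y .
\]
By Lemma~\ref{Lchain}(b), the formulas of Setting~\ref{S1} define a lifting of $I_1$ to $\widetilde R$, and this lifting is joined by $N-1$ tight double links to a lifting $\widetilde L$ of $L$. Now localize at the prime $\m\widetilde R$, which turns $\widetilde R$ into $R'$. Each tight double link either remains one or becomes an equality of unit ideals. So $I'$ is joined to $L'=\widetilde LR'$ in at most $N-1$ steps. If $L'\ne R'$, then $\m\widetilde R$ is a minimal prime of $\widetilde L$, and the associativity formula yields
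\[
\lambda(R/L)=e(\underline t\,;\widetilde R/\widetilde L)\ge\lambda(R'/L').\qedhere
\]
\end{proof}

\section{Lech's inequality}

For an admissible ideal $I$ of a Gorenstein local ring $R$ of dimension $g$, set
\[
\theta(I)=g\,\lambda(R/I)-e(I).
\]

\begin{proposition}\label{Ptheta}
In Setting~\ref{S1}, one of the following holds:
\begin{enumerate}
\item[(i)] $\theta(I)\ge\theta(I')+g-1$, \ $\mu(I)\le\mu(I')+g-1$, \ and \ $r(I)\le r(I')+1$;
\item[(ii)] $\theta(I)\ge\theta(I')$, \ $\mu(I)\le\mu(I')$, \ and \ $r(I)\le r(I')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Delta_i=e_{i-1}-e_i$ for $1\le i\le g$. These integers are nonnegative because $I\subset K$. If $K\ne R$, the inequality $e_i^2\le e_{i-1}e_{i+1}$ says that
\[
\Delta_{i+1}\le \frac{e_i}{e_{i-1}}\,\Delta_i .
\]
Hence $\Delta_1\ge\dots\ge\Delta_g$, and $\Delta_1>\Delta_2$ unless $\Delta_1=0$. The same is obviously true if $K=R$. Proposition~\ref{Pgeneric}(a) shows that $e(I')\ge e(K)=e_g$, so part (b) gives
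\begin{equation}\label{theta}
\theta(I)-\theta(I')\ \ge\ g\Delta_1-(e_0-e_g)\ =\ \sum_{i=2}^g(\Delta_1-\Delta_i).
\end{equation}

First assume that $\Delta_1>0$. Then the sum in (\ref{theta}) is at least $g-1$. Furthermore,
\[
\mu(I)\le\mu(IB)+g-1=\mu(I'B)+g-1\qquad\text{and}\qquad r(I)\le\mu(JB)\le r(I')+1.
\]
Thus (i) holds.

Now assume that $\Delta_1=0$. Then $e_0=\dots=e_g$, so the ideals $(\fb,\alpha)$, $(\fb,\alpha')$, and $KR'$ have the same multiplicity. By Rees's theorem \cite[Theorem 11.3.1]{SH}, the first two are reductions of the third. Therefore $(\fb,\alpha')$ is a minimal reduction of $I'$, and $(\fb,\alpha)$ is a minimal reduction of $J$. The generators of a minimal reduction are part of a minimal generating set, hence
\[
\mu(I')=\mu(I'B)+g-1\ge\mu(I)\qquad\text{and}\qquad r(I)=\mu(JB)-1\le r(I').
\]
Together with (\ref{theta}) this proves (ii).
\end{proof}

\begin{theorem}\label{Tlech}
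Let $(R,\m)$ be a Gorenstein local ring of dimension $g\ge2$, and let $I$ be an $\m$-primary licci ideal. Then
\[
e(I)+\max\{\mu(I)-1,\ (g-1)\,r(I)\}\ \le\ g\,\lambda(R/I).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{Lchain}(a), the ideal $I$ is joined to the unit ideal by some number $N$ of tight double links. We prove the inequality for all admissible ideals with this property, over all rings $R$, by induction on $N$. For the unit ideal both sides are zero. Otherwise the induction hypothesis applies to $I'$ by Proposition~\ref{Pgeneric}(c), and Proposition~\ref{Ptheta} transfers the inequality from $I'$ to $I$.
\end{proof}

Equality holds for the maximal ideal of a regular local ring, and for all its powers if $g=2$. The same method applies to any linkage class.

\begin{theorem}\label{Tclass}
Let $(R,\m)$ be a Gorenstein local ring of dimension $g\ge2$, and let $L$ be an $\m$-primary ideal. Every ideal $I$ that is evenly linked to $L$ satisfies
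\[
e(I)\le g\,\lambda(R/I)+(g!\,e(R)-g)\,\lambda(R/L).
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{Pgeneric}(c) repeatedly, stopping if the unit ideal appears. This leads from $I$ to an ideal $L'$ of some ring $R(Z)$ whose colength is at most $\lambda(R/L)$. Proposition~\ref{Ptheta} and Lech's inequality for $L'$ give
\[
\theta(I)\ge\theta(L')\ge-(g!\,e(R)-g)\,\lambda(R/L).\qedhere
\]
\end{proof}

\begin{example}\label{Esharp}
The constant $g$ in both theorems is optimal, in every ring $R$. Let $L_0$ be an admissible ideal, let $\underline x=x_1,\dots,x_g$ be a system of parameters in $L_0$, and define
\[
L_j=x_gL_{j-1}+(x_1^j,\dots,x_{g-1}^j)\qquad\text{for } j\ge1 .
\]
Then $L_j$ is a tight double link of $L_{j-1}$ and is contained in $(\underline x)^j$. We obtain
\[
\lambda(R/L_j)=\lambda(R/L_0)+e(\underline x)\,(1^{g-1}+\dots+j^{g-1})
\qquad\text{and}\qquad e(L_j)\ge e(\underline x)\,j^g.
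\]
Hence on every even linkage class of $\m$-primary ideals,
\[
\limsup_{\lambda(R/I)\to\infty}\ \frac{e(I)}{\lambda(R/I)}=g .
\]
For $L_0=R$ the ideals $L_1,L_2,\dots$ are licci.
\end{example}

To treat ideals that are not $\m$-primary we use \cite[Theorem 2.5]{HPU2}: over a Gorenstein local ring $R$ with infinite residue field, a licci ideal $I$ stays licci modulo any sequence that is regular on $R$ and on $R/I$.

\begin{corollary}\label{Corder}
Let $(R,\m)$ be a Gorenstein local ring, and let $I\subset\m^\delta$ be a licci ideal of height $g\ge2$. Then
\[
g\,e(R/I)\ \ge\ \delta^g\,e(R)+\mu(I)-1 .
\]
\end{corollary}

\begin{proof}
We may assume that the residue field is infinite. Let $\overline R$ be obtained from $R$ by factoring out $\dim R/I$ general elements of $\m$. Then $I\overline R$ is a licci ideal of colength $e(R/I)$ with $\mu(I)$ generators. Since $e(I\overline R)\ge\delta^ge(\overline R)\ge\delta^ge(R)$, the assertion follows from Theorem~\ref{Tlech}.
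\end{proof}

\section{Ideals of small multiplicity}

For fixed $g$, Corollary~\ref{Corder} is asymptotically sharp as $\delta$ grows. In this section we determine the exact bound for $\delta=2$.

\begin{theorem}\label{Tsquare}
Let $(R,\m)$ be a regular local ring containing a field, and let $I\subset\m^2$ be a licci ideal of height $g\ge2$. Then
\[
e(R/I)\ge2^{g-1}+1 .
\]
\end{theorem}

Along a chain of generic tight double links, the ideal $K$ must at some point contain a regular parameter. The next lemma shows that this step lowers the colength by at least $2^{g-1}$.

\begin{lemma}\label{Lhyper}
Let $(R,\m)$ be a regular local ring of dimension $g\ge2$ containing a field. Let $I\subset\m^2$ be an $\m$-primary ideal, and let $z\in\m\setminus\m^2$. Then
\[
e(I)\ge e\big(I\,(R/zR)\big)+2^{g-1}.
\]
\end{lemma}

\begin{proof}
After completing we may write $R=A[[z]]$, where $(A,\n)$ is regular of dimension $g-1$. Let $H\subset\n^2$ be the image of $I$ in $A$. Then $I$ is contained in the ideal $Q=(H,z\n,z^2)$, which is homogeneous with respect to $z$. The coefficient of $z^a$ in $Q^p$ is the sum of the ideals $H^i\n^j$ with $i+j+l=p$ and $j+2l\le a$. As $H\subset\n^2$, this sum lies in $H^{p-a}\n^a$ if $a\le p$, and in $\n^{2p-a}$ if $p<a\le2p$. Therefore
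\[
\lambda(R/I^p)\ \ge\ \sum_{a=0}^{p}\lambda(A/H^{p-a}\n^a)+\sum_{b=0}^{p-1}\lambda(A/\n^b).
\]
Set $c_j=e(H^{[j]},\n^{[g-1-j]})$. For large $u$ and $v$, the length $\lambda(A/H^u\n^v)$ is a polynomial with leading form
\[
\sum_{j=0}^{g-1}c_j\,\frac{u^j\,v^{g-1-j}}{j!\,(g-1-j)!}.
\]
Multiplying the previous inequality by $g!/p^g$ and letting $p\to\infty$, we get
\[
e(I)\ge c_0+\dots+c_{g-1}+1 .
\]
This proves the lemma, because $c_{g-1}=e(H)$ and $c_j\ge2^j$ for all $j$.
\end{proof}

\noindent
{\em Proof of Theorem~\ref{Tsquare}.}
As in the proof of Corollary~\ref{Corder}, we extend the residue field and factor out general elements of $\m$. The ring stays regular, so we may assume that $I$ is $\m$-primary. We use Setting~\ref{S1} and induct on the number of tight double links that join $I$ to the unit ideal.

First assume that $K\subset\m^2$. Then $I'\subset\m^2R'$ by Proposition~\ref{Pgeneric}(a), so the induction hypothesis applies to $I'$ by part (c). Part (b) now gives $\lambda(R/I)\ge\lambda(R'/I')\ge2^{g-1}+1$.

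Otherwise $K$ contains an element $z\in\m\setminus\m^2$. Since $z$ belongs to $R$, the generic ideal $\fb$ generates a reduction of $I$ modulo $z$. Hence
\[
e_1=e(KB)\le\lambda(B/zB)=e\big(I\,(R/zR)\big).
\]
By Proposition~\ref{Pgeneric}(b) and Lemma~\ref{Lhyper},
\[
\lambda(R/I)\ge2^{g-1}+\lambda(R'/I').
\]
This finishes the proof unless $I'=R'$. In that case $IB\cong B$, so $I$ is a complete intersection inside $\m^2$ and $\lambda(R/I)\ge2^g$.
\qed

\begin{example}
The ideal $(x_1^2,\dots,x_{g-1}^2)+x_g\m$ of $k[[x_1,\dots,x_g]]$ is the licci ideal $L_2$ of Example~\ref{Esharp}. Its colength is $2^{g-1}+1$, so Theorem~\ref{Tsquare} is sharp for every $g$. For instance, a licci ideal $I\subset\m^2$ of colength at most $8$ has height at most $3$. This accounts for all the entries in four or five variables in the table of \cite{HPU2}.
\end{example}

\begin{remark}
The ideals $L_\delta$ suggest that every licci ideal $I\subset\m^\delta$ of height $g$ in a regular local ring satisfies
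\[
e(R/I)\ge1^{g-1}+\dots+\delta^{g-1}.
\]
Theorem~\ref{Tsquare} is the case $\delta=2$, and Corollary~\ref{Corder} gives the leading term $\delta^g/g$. We have not proved the inequality in general.
\end{remark}

\section{The Loewy length}

The next proof is the degree count of \cite{HU87}, carried out over the extended Rees algebra in place of a polynomial ring.

\begin{theorem}\label{Tloewy}
Let $(R,\m)$ be a regular local ring of dimension $g\ge2$, and let $I\subset\m^\delta$ be an $\m$-primary licci ideal, where $\delta\ge1$. Then
\[
\m^{(g-1)(\delta-1)}\not\subset I .
\]
\end{theorem}

\begin{proof}
Let $S=R[\m t,t^{-1}]$. This is a $\mathbb Z$-graded Gorenstein ring with a unique maximal homogeneous ideal, and $G=S/(t^{-1})$ is a polynomial ring in $g$ variables. We consider rings $T=S[Z]$, where $Z$ is a finite set of variables of nonpositive degrees. Call a homogeneous ideal $H\subset T$ {\it good} if it satisfies the following three conditions:
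\begin{itemize}
\item all its localizations are admissible;
\item $H$ is generated in degrees $\ge\delta$;
\item $\Ext^g_T(T/H,T)$ is generated in degrees $\ge-(g-1)\delta$.
\end{itemize}
Every element of $T$ of positive degree lies in $\m R[t,t^{-1},Z]$. So a good ideal extends to a proper ideal of the localization $R(t,Z)$ of $T$.

Let $H$ be good, and let $\fa\subset H$ be generated by a regular sequence of $g$ forms of degree $\delta$. Then $\fa:H$ is good as well, because
\[
(\fa:H)/\fa\cong\Ext^g_T(T/H,T)(-g\delta)
\quad\text{and}\quad
H/\fa\cong\Ext^g_T(T/(\fa:H),T)(-g\delta).
\]

Now suppose that $\m^{(g-1)(\delta-1)}\subset I$. We claim that $I^*=IR[t,t^{-1}]\cap S$ is good. The element $t^{-1}$ is regular on $S/I^*$, and the quotient is the Artinian associated graded ring $C$ of $R/I$. Hence $I^*$ is Cohen--Macaulay of height $g$. It is generated in degrees $\ge\delta$ since $I\subset\m^\delta$. Modulo $t^{-1}$, the module $\Ext^g_S(S/I^*,S)$ becomes $\Ext^g_G(C,G)$. By graded duality, the latter is concentrated in degrees at least
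\[
-\big((g-1)(\delta-1)-1\big)-g=-(g-1)\delta .
\]
The claim follows from the graded Nakayama lemma.

Next we carry out the construction of Setting~\ref{S1} for a good ideal $H\subset T$. We choose homogeneous generators $f_j$ of degrees $\ge\delta$ and homogeneous cocycles $h_l$ of degrees $\ge-(g-1)\delta$, and we set
\[
\deg X_{ij}=\delta-\deg f_j,\qquad \deg Y_0=0,\qquad \deg Y_l=-(g-1)\delta-\deg h_l .
\]
These degrees are nonpositive, and the ideals $(\fb,\alpha)$ and $(\fb,\alpha')$ of $T[X,Y]$ are generated by regular sequences of forms of degree $\delta$. So the resulting double link $H'\subset T[X,Y]$ is good. Its extension to $R(t,Z,X,Y)$ is the ideal that Setting~\ref{S1} associates to $HR(t,Z)$.

Starting from $I^*$, we can thus apply Setting~\ref{S1} to $IR(t)$ any number of times without reaching the unit ideal. Since $IR(t)$ is licci, this contradicts Lemma~\ref{Lchain}(a) and Proposition~\ref{Pgeneric}(c).
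\end{proof}

\begin{corollary}\label{Cconj}
With the assumptions of Theorem~\ref{Tloewy}, conjecture {\rm(\ref{conj})} holds for $I$ whenever $\mu(I)\le(g-1)\delta+1$. In particular, it holds for every $\m$-primary licci ideal $I\subset\m^2$ with fewer than $2g$ generators.
\end{corollary}

\begin{proof}
The hypothesis says that $d(I)\le(g-1)(\delta-1)$.
\end{proof}

\end{document}
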